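\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\n}{\mathbf n}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\Mo}{M^\circ}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}

\title[Least area free boundary minimal hypersurfaces]
{Least area free boundary minimal hypersurfaces by a connectedness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guang, Wang and Zhou that a compact
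orientable manifold with boundary, of dimension between $3$ and $7$, contains a
free boundary minimal hypersurface of least area, together with their
description of its orientation and Morse index. The sweepouts needed in the
proof come from minimizing perimeter over an open and closed subset of a
compact metric space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n+1}$ be a compact orientable Riemannian manifold with boundary. By a
\emph{free boundary minimal hypersurface} (FBMH) we mean a compact smooth
embedded minimal hypersurface $\Sigma\subset M$ whose boundary, possibly empty,
lies in $\partial M$, and which is orthogonal to $\partial M$ along
$\partial\Sigma$. These are the critical points of area when the boundary may
slide along $\partial M$. Completing a program of Almgren, Li-Zhou \cite{LZ}
proved by min-max methods that a FBMH always exists when $2\le n\le 6$. One may
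then ask for the smallest one.

Passing to components, we take $M$ and all FBMHs to be connected. Put
$\hS=\Sigma$ if $\Sigma$ is orientable, and let $\hS$ be its orientable
2-sheeted covering otherwise. Then
\[
\mc A_1=\mc A_1(M,\partial M)=\inf\{\area(\hS):\Sigma\text{ is a FBMH in }M\}
\]
is the least area, with non-orientable hypersurfaces counted twice. Our purpose
is to give a simpler proof of the following result of Guang-Wang-Zhou
\cite{GWZ}.

\begin{theorem}\label{thm:main}
If $2\le n\le 6$, then $\mc A_1$ is attained by a FBMH $\Sigma$ with the
following properties.
\begin{enumerate}
\item If $\Sigma$ is orientable, its index is $0$ or $1$. When the index is $1$,
$\Sigma$ with multiplicity one is the min-max hypersurface of the fundamental
class.
\item If $\Sigma$ is non-orientable, both $\Sigma$ and $\hS$ are stable.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{GWZ}, no convexity is imposed on $\partial M$. The interior of
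$\Sigma$ may therefore meet $\partial M$ tangentially, in what is called the
\emph{touching set}. The index counts all normal variations, including those
which move this set.
\end{remark}

For closed manifolds, the link between least area and min-max was found by
Marques-Neves \cite{MN} in dimension three and by Zhou \cite{Zhou} under positive
Ricci curvature. Mazet-Rosenberg \cite{MR} removed the curvature assumption; see
also Song \cite{Song1}. Wang \cite{Wang} treated manifolds with non-negative
Ricci curvature and convex boundary.

The hard step in \cite{MR,GWZ} is to place an unstable hypersurface, smaller
than all stable ones, in a sweepout of which it is the largest slice. There it
is done by contradiction, with a second min-max construction behind a mean
convex barrier. In \cite{GWZ} this calls for an Almgren-Pitts theory on
manifolds with corners, a bumpy metric theorem, semicontinuity of the least
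stable area in the metric, and a case analysis of the manifold cut open along
the new hypersurface.

We replace all of this by one observation. The sets which contain a given
barrier and have no more perimeter than it form a compact metric space. If this
space were disconnected, minimizing perimeter over an open and closed part not
containing $M$ would give a small stable FBMH. So the space is connected
(Proposition \ref{prop:connected}), and connectedness is enough to bound the
width (Lemma \ref{lem:width}). The min-max theorem is applied once, to $M$
itself. Apart from textbook facts, we quote only Theorems \ref{thm:stable} and
\ref{thm:LZ}, on which \cite{GWZ} also rests.

Several ingredients are borrowed. The division into a stable and an unstable
case, and the deformation bounding the index, come from \cite{MN,Zhou,MR}. The
perturbed eigenfunction in \eqref{eq:f} is that of \cite{GWZ}. Proposition
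\ref{prop:connected} is a relative of the constrained minimization by which
Pitts \cite{Pitts} builds replacements; Song \cite{Song2} used such a
minimization to build sweepouts. Lemma \ref{lem:width} adapts a cut-and-paste
argument of Chambers-Liokumovich \cite{CL}, also used in \cite{CLS}. Proposition
\ref{prop:parity} follows \cite[Proposition 6.1]{Zhou}, with an additional step
for the touching set. The deformation of a non-orientable hypersurface is a soft
form of the catenoid estimate \cite{KMN}, close to the one used by Bellettini
\cite{Bel}.

Section \ref{sec:prelim} fixes notation and constructs barriers. Section
\ref{sec:stable} treats stable hypersurfaces, and Section \ref{sec:minmax}
contains what we need from min-max theory. In Section \ref{sec:unstable} we
bound the width by the area of a small unstable FBMH. Theorem \ref{thm:main} is
deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

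From now on $2\le n\le6$. We view $M$ as a domain in a closed Riemannian
manifold $\widetilde M^{n+1}$, write $\Mo=M\setminus\partial M$, and let $\nu$ be
the outward unit normal of $\partial M$.

\subsection{The Morse Index}
Since $M$ is orientable, a hypersurface is orientable exactly when it is
two-sided. Thus for any FBMH $\Sigma$ there is a unit normal $\n$ along $\hS$.
The second variation of area of $\hS$ in the direction $u\n$ is
\[
Q(u)=\int_{\hS}\Big(|\nabla u|^2-\big(|A|^2+\Ric(\n,\n)\big)u^2\Big)
-\int_{\partial\hS}h\,u^2,\qquad h=\langle\nabla_\n\nu,\n\rangle,
\]
and the Jacobi operator is $L=\Delta+|A|^2+\Ric(\n,\n)$. The \emph{index} of
$\hS$ is the index of $Q$, and \emph{stable} means index zero. Normal fields on
$\Sigma$ lift to $\hS$, so $\Sigma$ is stable whenever $\hS$ is.

\subsection{Sets of Finite Perimeter}
Let $\mc C$ be the space of measurable subsets of $M$, modulo null sets, with
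the metric $\vol(E\triangle F)$. Let $P(E)$ be the perimeter of $E$ in $\Mo$.
When finite, it equals $\mc H^n(\partial^*E)$, where $\partial^*E\subset\Mo$ is
the reduced boundary. We recall (see \cite{Mag}) that $P$ is lower
semicontinuous, that the sets $\{P\le\Lambda\}$ are compact, that $P$ vanishes
only at $\emptyset$ and $M$, and that
\begin{equation}\label{eq:submod}
P(E\cup F)+P(E\cap F)\le P(E)+P(F).
\end{equation}
An open set $\Omega\subset\Mo$ is \emph{bounded by} a hypersurface $S$ if $S$ is
its boundary in $\Mo$ and $\Omega$ lies locally on just one side of $S$.

\subsection{Construction of Barriers}\label{ss:barrier}
\begin{definition}
A non-empty open set $\Omega\subset\Mo$ is a \emph{barrier} if it has a subset
$\Omega'$, at positive distance from $\Mo\setminus\Omega$, such that
$P(\Omega)\le P(F)$ whenever $\Omega'\subset F\subset\Omega$.
\end{definition}

Let $\exp'$ be the exponential map of an auxiliary metric on $\widetilde M$ in
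which $\partial M$ is totally geodesic. Applied to the short normal vectors of a
FBMH $\Sigma$, it parametrizes a \emph{tube} whose fibers over $\partial\Sigma$
lie in $\partial M$. The part of the tube in $M$ is a neighborhood of $\Sigma$ in
$M$. The auxiliary metric plays no other role.

Suppose that $\hS$ is unstable. For small $\epsilon>0$ the form
$Q(u)+\epsilon\int_{\partial\hS}u^2$ has negative first eigenvalue. Its first
eigenfunction $f>0$ is unique up to scale, hence descends to $\Sigma$, and it
satisfies
\begin{equation}\label{eq:f}
Q(f)<0,\qquad Lf>0\ \text{ on }\hS,\qquad \partial_\nu f<hf\ \text{ on }\partial\hS.
\end{equation}
Parametrize the tube by
\[
\Psi(x,s)=\exp'_x\big(sf(x)\n(x)\big),\qquad x\in\hS,\quad |s|\le\tau .
\]
We regard $s$ as a function on the tube, taking $s\ge0$ if $\Sigma$ is
non-orientable (in which case $\Psi$ is two-to-one). Sets such as $\{s=t\}$ are
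always intersected with $\Mo$.

\begin{lemma}\label{lem:tube}
If $\tau$ is small, then $\{|s|<\tau\}$ is connected, and wherever $s>0$ the
field $Y=\nabla s/|\nabla s|$ satisfies
\[
\Div Y<0\ \text{ in }M,\qquad \langle Y,\nu\rangle>0\ \text{ on }\partial M.
\]
\end{lemma}

\begin{proof}
The function $\Div Y$ is the mean curvature of the level sets of $s$. At $s=0$
it vanishes and has $s$-derivative $-Lf<0$. On the fibers over $\partial\Sigma$,
the function $\langle Y,\nu\rangle$ vanishes at $s=0$. Since
$\nabla_{\partial_s}Y=-\nabla f$ there, its $s$-derivative is
$hf-\partial_\nu f>0$.

Any other fiber meeting $\partial M$ is close to the touching set, so it is
almost orthogonal to $\partial M$ and meets it only once. Its point $s=0$ lies
in $M$, so a crossing with $s>0$ is outward. As $Y$ is almost parallel to
$\partial_s$, we get $\langle Y,\nu\rangle>0$ at such a crossing.

We also see that every fiber meets $M$ in an interval containing its point on
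$\Sigma$. Hence the part of $M$ where $|s|<\tau$ is a connected manifold with
boundary, and its interior is connected.
\end{proof}

\begin{proposition}\label{prop:barrier}
Let $0<t<\tau$. An open set $\Omega$ which contains $\{|s|<t\}$ and is bounded by
$\{s=t\}$ is a barrier.
\end{proposition}

\begin{proof}
Take $\Omega'=\Omega\setminus\{t/2\le s<t\}$, and let
$\Omega'\subset F\subset\Omega$ have finite perimeter and outer normal $\nu_F$.
The function $w=\chi_\Omega-\chi_F\ge0$ vanishes unless $t/2\le s\le t$, and $Y$
is the outer normal of $\Omega$. By Lemma \ref{lem:tube} and the divergence
theorem,
\[
0\ge\int_Mw\Div Y
=P(\Omega)-\int_{\partial^*F}\langle Y,\nu_F\rangle
+\int_{\partial M}w\,\langle Y,\nu\rangle\ \ge\ P(\Omega)-P(F).\qedhere
\]
\end{proof}

\section{Stable hypersurfaces}\label{sec:stable}

With the convention $\inf\emptyset=\infty$, define
\[
\mc A_0=\inf\{\area(\hS):\Sigma\text{ is a FBMH and }\hS\text{ is stable}\}
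\ \ge\ \mc A_1 .
\]
We use three known facts. The first two are the classical theory of
codimension one minimizers: see \cite{Fed,Sim} for existence and interior
regularity, and \cite{Gru} for regularity at the free boundary. The third comes
from the curvature estimates of \cite{GLZ}; it is also contained in the case
$I=0$ of \cite[Theorem 1.1]{GWZ2}.

\begin{theorem}\label{thm:stable}\leavevmode
\begin{enumerate}
\item Let $0<P(E)<\infty$, and let $O$ be a neighborhood in $M$ of the closure of
$\partial^*E$. Suppose that $P(E)\le P(F)$ for all $F$ near $E$ in $\mc C$ with
$E\triangle F\subset O$. Then the closure of $\partial^*E$ is a disjoint union of
orientable stable FBMHs, of total area $P(E)$.
\item Each non-zero class in $H_n(M,\partial M;\mathbb Z)$ contains an integer
rectifiable relative cycle of least mass. It is a sum of orientable stable FBMHs
with positive integer multiplicities.
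\item A sequence of stable FBMHs of bounded area has a subsequence which
converges smoothly, with finite multiplicity, to a FBMH.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:attained}
If $\mc A_0$ is finite, it is attained.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:stable}(3), some minimizing sequence $\Sigma_k$ converges
smoothly to a FBMH $\Sigma$. For large $k$, projection along the fibers of the
tube is a covering $\Sigma_k\to\Sigma$. Since $\hS_k$ is orientable, it induces
a covering $\pi_k:\hS_k\to\hS$, whose degree $d\ge1$ we may take to be constant.
Smooth convergence gives $d\area(\hS)=\mc A_0$ and
\[
d\,Q(u)=\lim_{k\to\infty} Q_{\hS_k}(u\circ\pi_k)\ge0
\qquad\text{for all }u\in C^\infty(\hS).
\]
So $\hS$ is stable and has area at most $\mc A_0$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $S$ be an orientable smooth hypersurface without boundary, possibly
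disconnected, which is a closed subset of $\Mo$. If $\area(S)<\mc A_0$, then
$\Mo\setminus S$ is the disjoint union of two open sets, each bounded by $S$.
\end{lemma}

\begin{proof}
Once oriented, $S$ is a relative cycle, and its class is zero by Theorem
\ref{thm:stable}(2). So in $\Mo$ it is the boundary of a top-dimensional current,
given by an integer-valued function. This function is locally constant off $S$
and jumps by one across $S$. Take the sets where it is even and where it is odd.
\end{proof}

\section{Min-max theory}\label{sec:minmax}

\subsection{The Width}
Let $W$ be the Almgren-Pitts width of the class of sweepouts by relative integer
cycles that corresponds to the fundamental class
$[M]\in H_{n+1}(M,\partial M;\mathbb Z)$. We need only the following properties.

\begin{theorem}[Li-Zhou \cite{LZ}]\label{thm:LZ}\leavevmode
\begin{enumerate}
\item Let $E_t$ be a continuous path in $\mc C$ from $\emptyset$ to $M$ with no
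concentration of mass, that is,
$\sup_{t,p}\mc H^n(\partial^*E_t\cap B_\rho(p))\to0$ as $\rho\to0$. Then
$W\le\sup_tP(E_t)$.
\item There is a min-max varifold $V=\sum_im_i[\Gamma_i]$ of mass $W>0$, where the
$\Gamma_i$ are disjoint FBMHs and the $m_i$ are positive integers. It is almost
minimizing in all sufficiently small annuli about each point.
\item If $V$ is almost minimizing in an open set $U\subset\Mo$ and $B\Subset U$ is
a ball, then there is a varifold $V^*$ of mass $W$ which equals $V$ off
$\overline B$ and is almost minimizing in $U$. It is the varifold limit of
integer rectifiable relative cycles $T_k$ which are locally mass minimizing
in $B$.
\end{enumerate}
\end{theorem}

Part (1) is the discretization theorem \cite[Theorem 4.12]{LZ}, applied to the
loop of relative cycles $\partial E_t$, whose class is $[M]$. Part (2) is
\cite[Theorems 4.21 and 5.2]{LZ}, and part (3) is \cite[Proposition 5.3]{LZ}. By
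the interior regularity of almost minimizing varifolds \cite{Pitts,SS}, the
restriction of $V^*$ to $U$ is a smooth embedded minimal hypersurface with
integer multiplicities. We fix $V$ as in (2); it is the \emph{min-max
hypersurface of the fundamental class}.

\subsection{Sweepouts}
\begin{lemma}\label{lem:width}
If $\emptyset$ and $M$ lie in a connected subset of $\{P\le\Lambda\}$, then
$W\le\Lambda$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose $r$ so that geodesic spheres in $\widetilde M$ of radius
at most $2r$ are smooth and have area at most $\epsilon$. Cover $M$ by balls
$B_r(p_1),\dots,B_r(p_k)$. By connectedness there is a finite chain from
$\emptyset$ to $M$ in $\{P\le\Lambda\}$ whose consecutive members are at distance
at most $\epsilon r/k$. By Theorem \ref{thm:LZ}(1), it suffices to join two
consecutive members $E,F$ by a path in $\{P\le\Lambda+4\epsilon\}$ with no
concentration of mass.

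Let $D=E\triangle F$, and let $G$ minimize $P$ among the sets that agree with $E$
and $F$ outside $D$. By symmetry we need only join $E$ to $G$. By the coarea
formula, choose $r_i\in(r,2r)$ so that
\[
\mc H^n\big(D\cap\partial B_{r_i}(p_i)\big)\le\epsilon/k
\]
and so that $\mc H^n$-almost every point of $\Mo\cap\partial B_{r_i}(p_i)$ is a
Lebesgue point of $\chi_E$ and $\chi_G$. Inflate the $k$ balls one after another,
the $i$-th from radius $0$ to radius $r_i$, and let $U_t$ be their union at time
$t$. Set
\[
E_t=(G\cap U_t)\cup(E\setminus U_t),\qquad G_t=(E\cap U_t)\cup(G\setminus U_t).
\]
Then $E_t$ is a continuous path from $E$ to $G$.

Off $\partial U_t$, the perimeters of $E_t$ and $G_t$ add up to those of $E$ and
$G$. On the sphere being inflated, each of $E_t,G_t$ has perimeter at most
$\epsilon$. The same bound holds on the union of the finished spheres. Indeed,
at almost every point of these spheres outside $D$, the sets $E$ and $G$ both
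have density $0$ or both have density $1$, and then so do $E_t$ and $G_t$. Hence
\[
P(E_t)+P(G_t)\le P(E)+P(G)+4\epsilon .
\]
The minimality of $G$ gives $P(G_t)\ge P(G)$, so $P(E_t)\le\Lambda+4\epsilon$.
Finally, up to a null set, $\partial^*E_t$ lies in the union of the fixed set
$\partial^*E\cup\partial^*G$ and at most $k$ small spheres, so mass does not
concentrate.
\end{proof}

\subsection{Orientation and Multiplicity}
\begin{proposition}\label{prop:parity}
If $W<\mc A_0$, then each $\Gamma_i$ with $m_i=1$ is orientable. Consequently
$\area(\widehat\Gamma_i)\le m_i\area(\Gamma_i)$ for all $i$.
\end{proposition}

\begin{proof}
Let $\Gamma=\Gamma_i$ have multiplicity one, and let $S$ be a component of
$\Gamma\cap\Mo$. Choose an annulus $U\subset\Mo$ which meets $S$ and in which $V$
is almost minimizing. Apply Theorem \ref{thm:LZ}(3) to a small ball $B\Subset U$
centered at a point $p\in S$. Since $V^*$ is smooth in $U$ and equals $V$ off
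$\overline B$, unique continuation shows that it contains the disk $S\cap B$. The
masses are equal, so $V^*=V$.

The varifolds $|T_k|$ are therefore stationary in $B$ and converge there to a
disk of multiplicity one. By Allard's theorem, $T_k$ is a single oriented graph
over $S$ near $p$ for large $k$. A subsequence of the currents $T_k$ thus
converges in $\Mo$ to a cycle which is supported in $\spt V$ and is non-zero near
$p$. By the constancy theorem, this cycle orients $S$.

Now Lemma \ref{lem:bound} gives an open set $\Omega$ bounded by $\Gamma\cap\Mo$.
On $\Gamma\cap\Mo$ choose the normal pointing out of $\Omega$. Near a touching
point, the inner side of $\Gamma$ is a connected subset of $\Mo\setminus\Gamma$,
so it is contained in $\Omega$ or disjoint from it. Let the normal at that point
face away from the inner side in the first case, and toward it in the second.
This defines a continuous unit normal on $\Gamma\setminus\partial\Gamma$, so
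$\Gamma$ is orientable.
\end{proof}

\section{Unstable hypersurfaces with area at most
\texorpdfstring{$\mc A_0$}{A0}}\label{sec:unstable}

\subsection{Connectedness}
The following is the main step.

\begin{proposition}\label{prop:connected}
If $\Omega$ is a barrier and $P(\Omega)<\mc A_0$, then
\[
X=\{E\in\mc C:\ E\supset\Omega,\ P(E)\le P(\Omega)\}
\]
is a connected set containing $\Omega$ and $M$.
\end{proposition}

\begin{proof}
The set $X$ is compact and contains $\Omega$ and $M$. If it is disconnected, it
has a non-empty open and closed subset $X'$ with $M\notin X'$. Let $E$ minimize
$P$ on the compact set $X'$. Then $P(E)>0$, because $E\ne\emptyset,M$.

A set containing $\Omega$ and close to $E$ either belongs to $X'$ or has
perimeter greater than $P(\Omega)$. In both cases its perimeter is at least
$P(E)$. Now let $F$ be close to $E$, and assume only that $F\supset\Omega'$. Then
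$F\cup\Omega$ is at least as close to $E$, so \eqref{eq:submod} and the barrier
property give
\[
P(E)\le P(F\cup\Omega)\le P(F)+P(\Omega)-P(F\cap\Omega)\le P(F).
\]
Since $\partial^*E\subset\Mo\setminus\Omega$ has positive distance from $\Omega'$,
Theorem \ref{thm:stable}(1) applies with $O=M\setminus\overline{\Omega'}$. It
yields $\mc A_0\le P(E)\le P(\Omega)$, a contradiction.
\end{proof}

\subsection{Estimate of the Width}
\begin{proposition}\label{prop:width}
Let $\Sigma$ be a FBMH such that $\hS$ is unstable and $\area(\hS)\le\mc A_0$.
Then $W\le\area(\hS)$. If equality holds, then $\Sigma$ is orientable and has
index one.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{ss:barrier}. For $\phi\in C^\infty(\Sigma)$ with
$|\phi|\le\tau$, let $a(\phi)$ be the area in $\widetilde M$ of the graph
$\hS\ni x\mapsto\Psi(x,\phi(x))$. Its boundary stays in $\partial M$. So on any
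finite-dimensional space of functions, the second variation formula gives
\begin{equation}\label{eq:taylor}
a(\phi)=\area(\hS)+\tfrac12Q(f\phi)+O(\|\phi\|^3).
\end{equation}
As $Q(f)<0$, we may shrink $\tau$ so that $a(t)<\area(\hS)\le\mc A_0$ for all
constants $t$ with $0<|t|\le\tau$.

\medskip\noindent\emph{Case 1: $\Sigma$ is orientable.}
By Lemma \ref{lem:bound}, the leaf $\{s=\tau\}$ bounds two complementary open
sets. Let $\Omega$ be the one containing the connected set $\{|s|<\tau\}$. For
$|\phi|<\tau$ put
\[
E_\phi=\Omega\setminus\{\Psi(x,s):\phi(x)\le s<\tau\}.
\]
This set depends continuously on $\phi$. It is bounded by the part of the graph
of $\phi$ in $\Mo$, so $P(E_\phi)\le a(\phi)$.

Let $0<t<\tau$. By Proposition \ref{prop:barrier}, $E_t$ is a barrier. So is
$\Mo\setminus\overline{E_{-t}}$, by the same proposition with $\n$ reversed. Apply
Proposition \ref{prop:connected} to both, and take complements in the second
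case. We obtain a connected subset of $\{P\le a(t)\}$ containing $E_t$ and $M$,
and a connected subset of $\{P\le a(-t)\}$ containing $\emptyset$ and $E_{-t}$.
The path $E_\sigma$, $-t\le\sigma\le t$, joins them within
$\{P\le\area(\Sigma)\}$. Hence $W\le\area(\Sigma)$ by Lemma \ref{lem:width}.

If the index is at least two, there is a smooth $u$ which is $Q$-orthogonal to
$f$ and has $Q(u)<0$. Join $E_t$ to $E_{-t}$ instead through the sets $E_\phi$
with
\[
\phi=t\big(\cos\theta+(u/f)\sin\theta\big),\qquad 0\le\theta\le\pi .
\]
For small $t$, \eqref{eq:taylor} gives $\max_\theta a(\phi)<\area(\Sigma)$.
Therefore $W<\area(\Sigma)$.

\medskip\noindent\emph{Case 2: $\Sigma$ is non-orientable.}
For $0\le\phi<\tau$ put
\[
E_\phi=\Mo\cap\{\Psi(x,s):x\in\hS,\ 0\le s<\phi(x)\}.
\]
Again $E_\phi$ is continuous in $\phi$, and its boundary in $\Mo$ lies in the
graph of $\phi$. By Propositions \ref{prop:barrier} and \ref{prop:connected},
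$E_t$ and $M$ lie in a connected subset of $\{P\le a(t)\}$ for $0<t<\tau$. It
remains to join $E_0=\emptyset$ to $E_t$.

Since $n\ge2$, points have zero capacity. So there are smooth functions
$\eta:\Sigma\to[0,1]$, arbitrarily close to $1$ in $H^1$, each vanishing on some
open disk $D$. Fix one so close to $1$ that $Q(f\phi)<0$ for all $\phi$ on the
segment from $\eta$ to $1$. Take $t$ small, and move $\phi$ linearly from $0$ to
$t\eta$, then linearly from $t\eta$ to $t$.

On the first segment, \eqref{eq:taylor} gives $a(\phi)\le\area(\hS)$. The two
sheets of the graph over $D$ are not part of $\partial E_\phi$, so
$P(E_\phi)\le\area(\hS)-2\area(D)$. On the second segment, \eqref{eq:taylor} gives
$P(E_\phi)\le a(\phi)\le\area(\hS)-ct^2$ for some $c>0$. Lemma \ref{lem:width} now
yields $W<\area(\hS)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
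By Theorem \ref{thm:LZ}(2), $\mc A_1$ is finite. If $\mc A_1=\mc A_0$, Proposition
\ref{prop:attained} gives a FBMH $\Sigma$ with $\area(\hS)=\mc A_1$ and $\hS$
stable. Then $\Sigma$ is stable as well, and the theorem holds.

Suppose that $\mc A_1<\mc A_0$. Along a minimizing sequence $\Sigma_k$ for
$\mc A_1$ we eventually have $\area(\hS_k)<\mc A_0$, so $\hS_k$ is unstable.
Proposition \ref{prop:width} gives $W\le\mc A_1<\mc A_0$. Let $\Sigma=\Gamma_1$ be
a component of the min-max varifold $V$. By Proposition \ref{prop:parity},
\[
\mc A_1\le\area(\hS)\le\sum_im_i\area(\Gamma_i)=W\le\mc A_1 ,
\]
so equality holds throughout and $\Sigma$ attains $\mc A_1$. Since
$\area(\hS)<\mc A_0$, $\hS$ is unstable. By the equality case of Proposition
\ref{prop:width}, $\Sigma$ is orientable and has index one. Finally,
$\area(\Sigma)=W$ forces $V=[\Sigma]$.
\end{proof}

\begin{remark}
The proof shows that $\mc A_1=\min\{\mc A_0,W\}$, because Proposition
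\ref{prop:parity} gives $\mc A_1\le W$ whenever $W<\mc A_0$. By Proposition
\ref{prop:width}, \emph{every} FBMH $\Sigma$ attaining $\mc A_1$ therefore either
has $\hS$ stable, or is orientable with index one and area $W$.
\end{remark}

\end{document}
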